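\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathcal{E}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\R{\mathbb{R}}
\newcommand\W{\mathtt{W}}
\newcommand\FR{\mathtt{FR}}
\newcommand\WFR{\mathtt{WFR}}
\newcommand\trho{\tilde{\rho}}
\newcommand\rd{\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{An elementary convergence proof for the Wasserstein/Fisher-Rao splitting scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

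\begin{abstract}
Gallou\"et, Laborde and Monsaingeon proved that alternating Wasserstein and Fisher-Rao minimizing movements converge strongly to weak solutions of scalar advection-reaction-diffusion equations.
We give a short and self-contained proof of their theorem, under the same hypotheses.
It uses no unbalanced transport distance, no Kantorovich potential, and no theorem of Ascoli-Arzel\`a or Aubin-Lions type.
Weak convergence at every time is read from the discrete equation, and the monotonicity of the pressure makes it strong.
\end{abstract}

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO} showed how to solve a diffusion equation by repeatedly minimizing an energy penalized by the Wasserstein distance $\W$, see also the books \cite{AGS,S}.
Their scheme preserves mass.
To include reactions, Gallou\"et and Monsaingeon \cite{GM} added a second minimization for the Fisher-Rao distance $\FR$, so that one time step becomes
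$$
\rho^k\xrightarrow{\quad\W\quad}\rho^{k+1/2}\xrightarrow{\quad\FR\quad}\rho^{k+1}.
$$
Gallou\"et, Laborde and Monsaingeon \cite{GLM} then allowed two unrelated energies in the two steps.
Their main result \cite[Theorem 3.2]{GLM} is the strong $L^1$ convergence of the scheme, along a subsequence, to a weak solution of
$$
\partial_t\rho=\dive(\rho\nabla(F_1'(\rho)+V_1))-\rho(F_2'(\rho)+V_2).
$$

The proof in \cite{GLM} estimates both energies and combines the two steps into a H\"older estimate for the Wasserstein-Fisher-Rao distance $\WFR$ of \cite{CPSV,KMV,LMS}.
A limit curve is obtained from the refined Ascoli-Arzel\`a theorem of \cite{AGS}, and strong convergence from the Rossi-Savar\'e theorem \cite{RS}.
The maximum principle is quoted from \cite{PT}, while the optimality condition for the reaction and the passage to the limit are taken from \cite{GM}.
Later work on related equations follows a similar route.
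Kang, Kim and Seo \cite{KKS} use $\WFR$ and \cite{RS} for a Keller-Segel model.
In \cite{CFSS,FK} the reaction step is an ODE and the bounded Lipschitz distance takes the place of $\WFR$; in \cite{FK} compactness again comes from the refined Ascoli-Arzel\`a theorem and an extended Aubin-Lions lemma.

Here we prove the theorem of \cite{GLM} without a metric on curves and without any space-time compactness theorem.
The scheme satisfies an approximate balance law
$$
\partial_t\rho_h\approx\dive J_h-r_h,
$$
with flux $J_h$ and source $r_h$ bounded in $L^2$.
We extract weak limits of $J_h$ and $r_h$ rather than of the densities.
The balance law then forces $\rho_h(t)$ to converge weakly for \emph{every} $t$, and gives the limit equation at the same time.
One inequality, which pairs the densities with their pressures, shows that the densities form a Cauchy sequence.
The bounds on $J_h$ and $r_h$ need only the first energy, whose variation in the reaction step is controlled by convexity, for linear and nonlinear diffusion alike.
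All the one-step properties are proved below.
Besides the existence of minimizers for the Wasserstein step and of optimal plans, we use only textbook real analysis and Rellich's theorem.

The individual devices have known sources, and the contribution of this note is the short route through them.
The variation of the domain in Lemma~\ref{lem:EL} is that of \cite{JKO}.
The proof of Lemma~\ref{lem:max}, which cancels part of the transport, follows an idea of Otto \cite{O} and Agueh \cite{A}; see \cite{PT} for the statement with a potential and \cite{JKT} for a general comparison principle.
The pointwise comparison between $\rho^{k+1}$ and $\rho^{k+1/2}$, and the $H^1$ bound on the pressure, are already in \cite{GM,GLM}.
Pairing increments of the density with increments of the pressure goes back to Alt and Luckhaus \cite{AL}.
The closest arguments to our Cauchy estimate are those of Moussa \cite{Mou} and Andreianov, Canc\`es and Moussa \cite{ACM}, who also combine weak convergence with monotonicity.
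None of these results is used as a black box.
We do not discuss the applications to systems and tumor growth in \cite[Sections 4--6]{GLM}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:main} states the theorem and contains its whole proof.

\section{Preliminaries}
\label{sec:prelim}

Let $\Omega\subset\R^d$ be bounded, open and convex, and let $Q_T=(0,T)\times\Omega$.
All measures on $\Omega$ that occur below are absolutely continuous, and we identify them with Borel densities.
For $\rho,\mu\in L^1_+(\Omega)$ we use the static expressions of the two distances, recalled for instance in \cite[Section 2]{GM}:
\begin{equation}
\label{eq:distances}
\W^2(\rho,\mu)=\min_{\gamma}\int_{\Omega\times\Omega}|x-y|^2\,\rd\gamma(x,y),
\qquad
\FR^2(\rho,\mu)=4\int_\Omega|\sqrt\rho-\sqrt\mu|^2 .
\end{equation}
In the first formula $\rho$ and $\mu$ have the same mass, and $\gamma$ ranges over the nonnegative measures with $x$-marginal $\rho$ and $y$-marginal $\mu$.
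A minimizing $\gamma$ is called an optimal plan.

For $f\in L^2(\Omega)$ set $\|f\|_*:=\sup\{\int_\Omega f\psi:\ \|\psi\|_{H^1(\Omega)}\leqslant1\}$.
By Rellich's theorem the unit ball of $H^1(\Omega)$ is relatively compact in $L^2(\Omega)$.
Since weak convergence is uniform on compact sets,
\begin{equation}
\label{eq:rellich}
f_n\rightharpoonup f\ \mbox{ weakly in }L^2(\Omega)
\qquad\Longrightarrow\qquad
\|f_n-f\|_*\to0 .
\end{equation}

\section{Convergence of the scheme for scalar parabolic equations}
\label{sec:main}

We consider the problem
\begin{equation}
\label{eq:PDE}
\left\{
\begin{array}{ll}
\partial_t\rho=\dive(\rho\nabla(F_1'(\rho)+V_1))-\rho(F_2'(\rho)+V_2)&\mbox{in }(0,\infty)\times\Omega,\\
\rho\nabla(F_1'(\rho)+V_1)\cdot\nu=0&\mbox{on }(0,\infty)\times\partial\Omega,\\
\rho|_{t=0}=\rho_0,
\end{array}
\right.
\end{equation}
under the hypotheses of \cite{GLM}: $V_1\in W^{1,\infty}(\Omega)$, $V_2\in L^\infty(\Omega)$, and for some $m\geqslant1$ and $m_2>1$
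$$
F_1(z)=\left\{
\begin{array}{ll}
z\log z-z&\mbox{if }m=1,\\[2pt]
\frac{1}{m-1}z^m&\mbox{if }m>1,
\end{array}\right.
\qquad\qquad
F_2(z)=\frac{1}{m_2-1}z^{m_2}.
$$
In both cases the pressure is $zF_1'(z)-F_1(z)=z^m$.
The energies are $\E_i(\rho):=\int_\Omega(F_i(\rho)+V_i\rho)$.
They are $+\infty$ on measures that are not absolutely continuous, so such measures play no role.

\begin{de}
\label{def:weak}
A curve $[0,\infty)\ni t\mapsto\rho(t)\in L^1_+\cap L^\infty(\Omega)$ is a weak solution of \eqref{eq:PDE} if $\nabla\rho^m\in L^2(Q_T)$ for all $T>0$ and, for all $\phi\in\C_c^\infty([0,\infty)\times\R^d)$,
$$
\int_0^\infty\!\!\int_\Omega\Big(\rho\,\partial_t\phi-(\nabla\rho^m+\rho\nabla V_1)\cdot\nabla\phi-\rho(F_2'(\rho)+V_2)\phi\Big)=-\int_\Omega\rho_0\,\phi(0).
$$
\end{de}

Given a time step $h>0$, the scheme starts from $\rho^0:=\rho_0$ and reads
\begin{equation}
\label{eq:scheme}
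\left\{
\begin{array}{l}
\rho^{k+1/2}\in\argmin\limits_{\rho\geqslant0,\ \int\rho=\int\rho^k}\Big\{\frac1{2h}\W^2(\rho,\rho^k)+\E_1(\rho)\Big\},\\[12pt]
\rho^{k+1}\in\argmin\limits_{\rho\geqslant0}\Big\{\frac1{2h}\FR^2(\rho,\rho^{k+1/2})+\E_2(\rho)\Big\}.
\end{array}
\right.
\end{equation}
For bounded $\rho^k$ the first problem has a unique solution by the direct method: the functional is strictly convex and weakly lower semicontinuous in $L^1$, with weakly compact sublevel sets because $F_1$ is superlinear.
The second problem is solved in Lemma~\ref{lem:FR}.
For $t\in(kh,(k+1)h]$ we put $\trho_h(t):=\rho^{k+1/2}$ and $\rho_h(t):=\rho^{k+1}$.

\begin{thm}[{\cite[Theorem 3.2]{GLM}}]
\label{thm:main}
Let $\rho_0\in L^1_+\cap L^\infty(\Omega)$.
Every sequence $h\to0$ has a subsequence along which $\rho_h$ and $\trho_h$ converge strongly in $L^1(Q_T)$, for all $T>0$, to the same weak solution of \eqref{eq:PDE}.
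\end{thm}

Adding a constant to $V_1$ changes neither \eqref{eq:PDE} nor \eqref{eq:scheme}, so we assume that $V_1\geqslant0$.
We write $a:=\|V_2\|_{L^\infty}$ and take $h\leqslant1/(1+a)$.
Constants $C_T$ depend only on $T$ and on the data.
We first examine each step separately, then bound the flux, and prove the theorem last.

\subsection{Optimality conditions and uniform bounds}

For $M>0$ let
$$
\B_M:=\{\rho\in L^1_+(\Omega):\ F_1'(\rho)+V_1\leqslant F_1'(M)\ \mbox{ a.e.}\},
$$
with $F_1'(0)=-\infty$ if $m=1$.
Every element of $\B_M$ is bounded by $M$, and every bounded density lies in some $\B_M$.
Moreover
\begin{equation}
\label{eq:scaling}
\mu\in\B_M,\quad\lambda\geqslant1,\quad0\leqslant\rho\leqslant\lambda\mu
\qquad\Longrightarrow\qquad\rho\in\B_{\lambda M}.
\end{equation}
To see this, add $\log\lambda$ to the defining inequality if $m=1$; if $m>1$, multiply it by $\lambda^{m-1}$ and use $V_1\geqslant0$.

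In the next two lemmas $\rho$ is the result of the Wasserstein step from some $\mu\in\B_M$, and $\gamma$ is an optimal plan for $\W(\rho,\mu)$.

\begin{lem}
\label{lem:max}
We have $\rho\in\B_M$.
\end{lem}

\begin{proof}
Let $u:=F_1'(\rho)+V_1-F_1'(M)$ and suppose that $A:=\{u>0\}$ has positive measure.
As $\mu\in\B_M$, we have $\rho>\mu$ a.e.\ on $A$, hence
$$
\gamma(A\times A^c)\geqslant\gamma(A\times\Omega)-\gamma(\Omega\times A)=\int_A(\rho-\mu)>0 .
$$
Let $\gamma'$ be the restriction of $\gamma$ to $A\times A^c$.
Its marginals $\alpha\leqslant\rho\mathbf 1_A$ and $\beta\leqslant\mu\mathbf 1_{A^c}$ have the same positive mass.
For $0<\eps\leqslant1$, the plan $\gamma-\eps\gamma'+\eps(\mathrm{id},\mathrm{id})_\#\beta$ has marginals $\rho_\eps:=\rho+\eps(\beta-\alpha)$ and $\mu$, and costs no more than $\gamma$.
The minimality of $\rho$ therefore gives $\E_1(\rho_\eps)\geqslant\E_1(\rho)$.

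On the other hand, the difference quotients of the convex function $F_1$ decrease as $\eps\downarrow0$, and they are integrable at $\eps=1$ because $0\leqslant\rho+\beta-\alpha\leqslant\rho+M$.
By monotone convergence and $\int\alpha=\int\beta$,
$$
\lim_{\eps\downarrow0}\frac{\E_1(\rho_\eps)-\E_1(\rho)}{\eps}=\int_{A^c}u\,\rd\beta-\int_Au\,\rd\alpha\in[-\infty,0).
$$
This is a contradiction.
\end{proof}

\begin{lem}
\label{lem:EL}
The distribution $J:=\nabla\rho^m+\rho\nabla V_1$ belongs to $L^2(\Omega;\R^d)$, and for all $\varphi\in\C_c^\infty(\R^d)$
\begin{equation}
\label{eq:onestep}
h^2\|J\|_{L^2}^2\leqslant M\,\W^2(\rho,\mu),
\qquad
\left|\int_\Omega(\rho-\mu)\varphi+h\int_\Omega J\cdot\nabla\varphi\right|\leqslant\frac12\|D^2\varphi\|_{L^\infty}\W^2(\rho,\mu).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi\in\C_c^\infty(\Omega;\R^d)$.
For small $|\eps|$ the map $\Phi_\eps:=\mathrm{id}+\eps\xi$ is a diffeomorphism of $\Omega$, with Jacobian $D_\eps=1+\eps\dive\xi+O(\eps^2)$.
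Comparing $\rho$ with $(\Phi_\eps)_\#\rho$ shows that
$$
\eps\mapsto\frac1{2h}\int|\Phi_\eps(x)-y|^2\,\rd\gamma+\int_\Omega D_\eps F_1(\rho/D_\eps)+\int_\Omega\rho\,V_1\circ\Phi_\eps
$$
is minimal at $\eps=0$.
We may differentiate under the integrals at $\eps=0$, since $\rho\leqslant M$ by Lemma~\ref{lem:max} and $V_1$ is Lipschitz, hence differentiable a.e.
Using $\partial_D[DF_1(z/D)]=-(z/D)^m$ we find
\begin{equation}
\label{eq:EL}
h\langle J,\xi\rangle=\int(y-x)\cdot\xi(x)\,\rd\gamma .
\end{equation}
By the Cauchy-Schwarz inequality, the right-hand side is bounded in absolute value by $\sqrt M\,\W(\rho,\mu)\|\xi\|_{L^2}$, for any $\xi\in L^2(\Omega;\R^d)$.
Thus $J\in L^2$, the first estimate holds, and \eqref{eq:EL} extends by density to all $\xi\in L^2(\Omega;\R^d)$.
With $\xi=\nabla\varphi$ it gives
$$
\int_\Omega(\rho-\mu)\varphi+h\int_\Omega J\cdot\nabla\varphi=\int\big(\varphi(x)-\varphi(y)+\nabla\varphi(x)\cdot(y-x)\big)\,\rd\gamma,
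$$
and Taylor's formula yields the second estimate.
\end{proof}

The reaction step is a minimization problem in one real variable.

\begin{lem}
\label{lem:FR}
The Fisher-Rao step from $\mu\in L^\infty_+(\Omega)$ has a unique solution $\rho$.
With $g:=F_2'(\rho)+V_2$, it satisfies
\begin{equation}
\label{eq:FR}
\mu=\rho\Big(1+\frac h2g\Big)^2
\qquad\mbox{and}\qquad
\rho\leqslant e^{2ah}\mu\qquad\mbox{a.e.}
\end{equation}
\end{lem}

\begin{proof}
In the variable $s=\sqrt\rho\geqslant0$ the integrand is $\frac2h(s-\sqrt\mu)^2+F_2(s^2)+V_2s^2$.
Since $ah\leqslant1$, it is strictly convex and coercive, and its derivative at $s=0$ is nonpositive.
Its unique minimizer is therefore the zero of the derivative, which is given by $\sqrt\mu=s(1+\frac h2g)$.
This zero depends continuously on $(\mu(x),V_2(x))$, so it is measurable in $x$.
Finally $F_2'\geqslant0$ gives $1+\frac h2g\geqslant1-\frac{ah}2\geqslant e^{-ah}$.
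\end{proof}

We now return to the scheme, and set
$$
\W_k:=\W(\rho^{k+1/2},\rho^k),\qquad
J^k:=\nabla(\rho^{k+1/2})^m+\rho^{k+1/2}\nabla V_1,\qquad
r^k:=\frac{\rho^{k+1/2}-\rho^{k+1}}h .
$$
As before, $J_h(t):=J^k$ and $r_h(t):=r^k$ for $t\in(kh,(k+1)h]$.
In particular $\trho_h-\rho_h=hr_h$.

\begin{prop}
\label{prop:bounds}
For $kh\leqslant T$ we have, a.e.\ in $\Omega$,
$$
\rho^{k+1/2},\,\rho^{k+1}\leqslant C_T,\qquad
|r^k|\leqslant C_T\,\rho^{k+1},\qquad
\big|r^k-\rho^{k+1}(F_2'(\rho^{k+1})+V_2)\big|\leqslant C_Th .
$$
\end{prop}

\begin{proof}
Choose $M$ with $\rho_0\in\B_M$.
By Lemma~\ref{lem:max}, \eqref{eq:FR}, \eqref{eq:scaling} and induction, $\rho^k$ and $\rho^{k+1/2}$ belong to $\B_{e^{2akh}M}$ for all $k$.
This is the first bound, and it implies that $g:=F_2'(\rho^{k+1})+V_2$ satisfies $|g|\leqslant C_T$.
The other two bounds follow, because \eqref{eq:FR} reads $r^k=\rho^{k+1}g\,(1+\frac h4g)$.
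\end{proof}

\subsection{Energy estimate}

\begin{prop}
\label{prop:energy}
For all $T>0$,
$$
\sum_{kh\leqslant T}\W_k^2\leqslant C_Th,
\qquad
\|J_h\|_{L^2(Q_T)}+\|\trho_h^{\,m}\|_{L^2(0,T;H^1(\Omega))}\leqslant C_T .
$$
\end{prop}

\begin{proof}
Let $kh\leqslant T$.
Where $\rho^{k+1}$ vanishes, so does $\rho^{k+1/2}$ by \eqref{eq:FR}.
The convexity of $F_1$ and Proposition~\ref{prop:bounds} thus give
$$
\E_1(\rho^{k+1})-\E_1(\rho^{k+1/2})\leqslant-h\int_{\{\rho^{k+1}>0\}}\big(F_1'(\rho^{k+1})+V_1\big)\,r^k\leqslant C_Th,
$$
since $|r^k|\leqslant C_T\rho^{k+1}$ and $zF_1'(z)$ is bounded on bounded subsets of $(0,\infty)$.
Using $\rho^k$ as a competitor in the Wasserstein step, we deduce
$$
\frac1{2h}\W_k^2\leqslant\E_1(\rho^k)-\E_1(\rho^{k+1/2})\leqslant\E_1(\rho^k)-\E_1(\rho^{k+1})+C_Th .
$$
Summing over $k$ proves the first bound, as $\E_1\geqslant-|\Omega|$.
By \eqref{eq:onestep}, $\sum_{kh\leqslant T}h\|J^k\|^2_{L^2}\leqslant C_T$.
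The last bound follows from $\nabla\trho_h^{\,m}=J_h-\trho_h\nabla V_1$ and $\trho_h\leqslant C_T$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:bounds} and~\ref{prop:energy} and a diagonal argument, we can choose a subsequence such that
$$
J_h\rightharpoonup J\quad\mbox{and}\quad r_h\rightharpoonup r\qquad\mbox{weakly in }L^2(Q_T)\mbox{ for all }T>0 .
$$
We show that the densities converge along this same subsequence.

\medskip
\noindent\emph{Step 1: weak convergence at every time.}
Fix $\varphi\in\C_c^\infty(\R^d)$ and $t>0$, and let $t\in(nh,(n+1)h]$.
Since $\rho^{k+1}-\rho^k=(\rho^{k+1/2}-\rho^k)-hr^k$, summing \eqref{eq:onestep} over $k\leqslant n$ and using Proposition~\ref{prop:energy} gives
$$
\int_\Omega(\rho_h(t)-\rho_0)\varphi=-\int_0^{(n+1)h}\!\!\int_\Omega(J_h\cdot\nabla\varphi+r_h\varphi)+O(h).
$$
By the $L^2$ bounds on $J_h$ and $r_h$, replacing $(n+1)h$ by $t$ costs $O(\sqrt h)$.
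Hence the right-hand side converges as $h\to0$.
The functions $\rho_h(t)$ are uniformly bounded and the $\varphi$ are dense in $L^2(\Omega)$, so $\rho_h(t)$ converges weakly in $L^2(\Omega)$ to some $\rho(t)\in L^\infty_+(\Omega)$.
So does $\trho_h(t)=\rho_h(t)+hr_h(t)$.
With $\rho(0):=\rho_0$, we have
\begin{equation}
\label{eq:limit}
\int_\Omega(\rho(t)-\rho_0)\varphi=-\int_0^t\!\!\int_\Omega(J\cdot\nabla\varphi+r\varphi)
\qquad\mbox{for all }t\geqslant0,\ \varphi\in\C_c^\infty(\R^d).
\end{equation}

\medskip
\noindent\emph{Step 2: strong convergence.}
For $b,c\geqslant0$ and $m\geqslant1$ we have $|b-c|^{m+1}\leqslant(b-c)(b^m-c^m)$.
For two time steps $h,h'$ of the subsequence, Proposition~\ref{prop:energy} therefore yields
$$
\int_{Q_T}|\trho_h-\trho_{h'}|^{m+1}
\leqslant\int_0^T\|\trho_h-\trho_{h'}\|_*\,\|\trho_h^{\,m}-\trho_{h'}^{\,m}\|_{H^1}\,\rd t
\leqslant C_T\left(\int_0^T\|\trho_h-\trho_{h'}\|_*^2\,\rd t\right)^{1/2}.
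$$
The last integrand is bounded by $C_T$.
By Step 1 and \eqref{eq:rellich}, it tends to $0$ for every $t$ as $h,h'\to0$.
By dominated convergence, $(\trho_h)$ is a Cauchy sequence in $L^{m+1}(Q_T)$, hence in $L^1(Q_T)$.
Its limit agrees with $\rho(t)$ for a.e.\ $t$, since a further subsequence converges in $L^1(\Omega)$ for a.e.\ $t$.
As $|\trho_h-\rho_h|\leqslant C_Th$, also $\rho_h\to\rho$ in $L^1(Q_T)$.

\medskip
\noindent\emph{Step 3: the equation.}
The densities are uniformly bounded on $Q_T$, so $\trho_h^{\,m}\to\rho^m$ and $\rho_hF_2'(\rho_h)\to\rho F_2'(\rho)$ in $L^1(Q_T)$.
The definition of $J_h$ and the last estimate of Proposition~\ref{prop:bounds} then give, in the sense of distributions,
$$
J=\nabla\rho^m+\rho\nabla V_1,\qquad r=\rho(F_2'(\rho)+V_2).
$$
In particular $\nabla\rho^m\in L^2(Q_T)$.
Finally let $\phi\in\C_c^\infty([0,\infty)\times\R^d)$.
Take $\varphi=\partial_t\phi(t,\cdot)$ in \eqref{eq:limit} and integrate over $t\in(0,\infty)$.
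By Fubini's theorem and $\int_s^\infty\partial_t\phi\,\rd t=-\phi(s)$,
$$
\int_0^\infty\!\!\int_\Omega\rho\,\partial_t\phi+\int_\Omega\rho_0\,\phi(0)=\int_0^\infty\!\!\int_\Omega(J\cdot\nabla\phi+r\phi),
$$
which is the identity required in Definition~\ref{def:weak}.
\end{proof}

\begin{rem}
By the uniform bounds, the convergence holds in $L^p(Q_T)$ for every $p<\infty$.
The convexity of $\Omega$ was used only to know that $V_1$ is Lipschitz and that Rellich's theorem applies.
With $\W$ defined by \eqref{eq:distances}, the same proof is therefore valid on any bounded Lipschitz domain.
\end{rem}

\end{document}
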